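\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}

\title{Multilinear Singular Integrals with Odd Kernels Below $L\log L$\\ and the Simplex Hilbert Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calder\'on and Zygmund proved that a rough homogeneous singular integral is bounded if its kernel is in $L\log L$ on the sphere, and that $L_1$ is enough if the kernel is odd. The first theorem has recently been extended to multilinear operators. We study the second. For $n$-linear operators on $\R^d$, $d\geqslant n$, and all H\"older exponents strictly between $1$ and $\infty$, we show that the optimal Orlicz condition on an odd kernel is $L\,\gamma(\log L)$. Here $\gamma(N)$ is the norm, at the same exponents, of the simplex Hilbert transform truncated to $N$ dyadic scales. The condition is sufficient in every dimension. Consequently, for all $n$ and $d$ there is an $\alpha<1$ such that odd kernels in $L(\log L)^\alpha$ give bounded operators with bounded maximal truncations. The main tool is a shifted square function estimate over widely separated scales, in which the shift costs nothing.
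\end{abstract}

\section{Introduction}\label{sec:intro}

When A. Calder\'on and A. Zygmund \cite{CZ} studied convolution with $\Omega(y/|y|)|y|^{-d}$ without assuming any smoothness of $\Omega$, they found two answers. For a general $\Omega$ of mean zero, the operator is bounded on $L_p$, $1<p<\infty$, as soon as $\Omega\in L\log L$. For odd $\Omega$ the logarithm is superfluous, because the method of rotations writes the operator as an average of Hilbert transforms. The multilinear theory calls for counterparts of both statements, and this paper is about the second.

Fix $n\geqslant2$ and $d\geqslant1$, and let $\nu$ be normalized surface measure on $\Sp^{nd-1}$. For $\Omega\in L_1(\nu)$ of mean zero and $0<r<R\leqslant\infty$, put
\begin{align*}
T_{\Omega,r,R}(f_1,\ldots,f_n)(x)=\int_{r<|y|\leqslant R}\frac{\Omega(y/|y|)}{|y|^{nd}}\prod_{j=1}^nf_j(x-y_j)\,dy,\qquad x\in\R^d .
\end{align*}
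For Schwartz functions this converges pointwise as $r\to0$ and $R\to\infty$, and we call the limit $T_\Omega$. We also write $T_\Omega^*=\sup_{r<R<\infty}|T_{\Omega,r,R}|$. Unless we say otherwise, the exponents satisfy
\begin{align}
1<p_1,\ldots,p_n,p<\infty,\qquad \frac1p=\frac1{p_1}+\cdots+\frac1{p_n},\label{eq:exp}
\end{align}
and $\|T\|$ is the norm of an operator $T:L_{p_1}\times\cdots\times L_{p_n}\to L_p$.

The first statement of Calder\'on and Zygmund has by now been carried over. The work of L.~Grafakos, D.~He, and P.~Honz\'ik \cite{GHH} started a line of results which eventually covered $\Omega\in L_q$ for every $q>1$, see \cite{DS,GHHP}. G.~Dosidis, B.~Park, and L.~Slav\'ikov\'a \cite{DPS} for $n=2$, and A.~Haar \cite{Haar} for all $n$, then used sharp bounds for shifted square and maximal functions to reach $L(\log L)^A$, with an $A>1$ depending on the exponents. The value $A=1$ was obtained by B.~Dan and Q.~Xue \cite{DX} for bilinear operators on the line and by X.~Cen \cite{Cen} in general. Cen also showed, by means of even kernels, that no larger Orlicz space will do.

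For odd $\Omega$, the method of rotations leads to the directional transforms
\begin{align*}
H_{\theta,r,R}(f_1,\ldots,f_n)(x)=\int_{r<|t|\leqslant R}\prod_{j=1}^nf_j(x-t\theta_j)\,\frac{dt}t,\qquad\theta=(\theta_1,\ldots,\theta_n)\in\R^{nd}.
\end{align*}
The largest norm occurs when $d=n$ and $\theta_j=e_j$ is the standard basis. This is the truncated \emph{simplex Hilbert transform}, which we denote by $H_{r,R}$. For $n=2$ it is now known to be bounded uniformly in $r,R$ \cite{LLWW,OAI1}, so odd integrable kernels suffice in the bilinear case; see \cite{DGHST} for the earlier result on the line. For $n\geqslant3$ its boundedness is a well-known open problem, and the preprint \cite{OAI2} concerns a single direction with $n=3$, $d=1$. We are not aware of any size condition in the literature that is weaker than $L\log L$ and suffices for odd kernels when $n\geqslant3$.

What is available in every degree is some cancellation between the scales. To measure it, let
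\begin{align*}
\gamma(N)=1+\sup\big\{\|H_{r,R}\|:R/r\leqslant2^N\big\},\qquad N>0 .
\end{align*}
This function is nondecreasing and subadditive, and H\"older's inequality gives $\gamma(N)\leqslant1+2N$. Following work of T.~Tao \cite{Tao}, P.~Zorin-Kranich \cite{ZK} proved $\gamma(N)=o(N)$. Then P.~Durcik, V.~Kova\v c, and C.~Thiele \cite[Theorem 1 and Corollary 2]{DKT} showed that for all exponents \eqref{eq:exp} there is an $\eta\in(0,1)$ with
\begin{align}
\gamma(N)\lesssim N^{1-\eta},\qquad N\geqslant1 .\label{eq:DKT}
\end{align}
They obtain $\eta=2^{1-n}$ when $(p',p_1,\ldots,p_n)$ is a permutation of $(2^n,2^n,2^{n-1},\ldots,2)$. By interpolation the same value works for $p_1=\cdots=p_n=n+1$.

The method of rotations cannot use such a bound directly, since $T_\Omega$ involves infinitely many scales. Our main theorem says that $\gamma$ nevertheless governs the odd kernels exactly. To state it, set
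\begin{align*}
Q(N)=\sup\big\{\|T_\Omega\|:\ \Omega\text{ odd},\ \|\Omega\|_{L_1}\leqslant1,\ \|\Omega\|_{L_\infty}\leqslant2^N\big\},\qquad N\geqslant1 .
\end{align*}
By a Young function we mean a nonzero convex function $\Theta:[0,\infty)\to[0,\infty)$ with $\Theta(0)=0$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:exp}. In every dimension $d$ we have $Q(N)\lesssim\gamma(N)$, and every odd $\Omega\in L_1$ satisfies
\begin{align}
\|T_\Omega\|\leqslant\sup_{r<R<\infty}\|T_{\Omega,r,R}\|\lesssim1+\int_{\Sp^{nd-1}}|\Omega|\,\gamma\big(\log(e+|\Omega|)\big)\,d\nu .\label{eq:main}
\end{align}
Conversely, let $d\geqslant n$. Then $Q(N)\sim\gamma(N)$. Moreover, given a Young function $\Theta$, the operator $T_\Omega$ is bounded for every odd $\Omega$ in the Orlicz space $L_\Theta(\nu)$ if and only if $\Theta(t)\gtrsim t\,\gamma(\log t)$ for all large $t$.
\end{thm}

Together with \eqref{eq:DKT}, this takes the theory below $L\log L$ in all degrees and dimensions. The method also covers maximal truncations.

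\begin{thm}\label{thm:app}
Let $n\geqslant2$ and $d\geqslant1$, assume \eqref{eq:exp}, and let $\eta$ be as in \eqref{eq:DKT}. For odd $\Omega$,
\begin{align*}
\|T_\Omega\|\lesssim\|\Omega\|_{L(\log L)^{1-\eta}},\qquad\|T_\Omega^*\|\lesssim\|\Omega\|_{L(\log L)^{1-\eta/2}} .
\end{align*}
If the last norm is finite, then $T_{\Omega,r,R}(f_1,\ldots,f_n)$ converges almost everywhere as $r\to0$, $R\to\infty$, for all $f_j\in L_{p_j}(\R^d)$.
\end{thm}

\begin{rem}
We do not decide whether odd $L_1$ kernels suffice for $n\geqslant3$, and we prove no new upper bound for $\gamma$. Theorem \ref{thm:main} shows that these are the same problem, quantitatively and at each tuple of exponents. For $d\geqslant n$ and $0\leqslant\alpha\leqslant1$, odd kernels in $L(\log L)^\alpha$ suffice precisely when $\gamma(N)=O(N^\alpha)$.
\end{rem}

\begin{rem}\label{rem:endpoint}
The results of \cite{Cen,Haar} include $p=1$, while ours cannot. For $p=1$ and $d\geqslant n$, the space $L\log L$ is optimal even among odd kernels. We verify this in Section \ref{sec:endpoint}.
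\end{rem}

Both positive results come from the following statement, in which oddness plays no role. It says that a kernel of height $2^N$ can be tested on $N$ scales.

\begin{thm}\label{thm:scales}
Assume \eqref{eq:exp} and let $N\geqslant1$ be an integer. Suppose $\Omega$ has mean zero, $\|\Omega\|_{L_1}\leqslant1$, and $\|\Omega\|_{L_\infty}\leqslant2^N$. With $\Gamma=1+\|T_{\Omega,2^{-N},1}\|$ we have
\begin{align*}
\sup_{r<R<\infty}\|T_{\Omega,r,R}\|\lesssim\Gamma,\qquad\|T_\Omega^*\|\lesssim\sqrt{N\Gamma}.
\end{align*}
\end{thm}

The trivial bound $\Gamma\lesssim N$ recovers the logarithmic estimate of \cite[Remark 1.5]{Cen} in the range \eqref{eq:exp}. Any cancellation among the $N$ scales improves on it.

\vspace{1mm}
\noindent\textbf{Idea of the Proof:} In \cite{DPS,Haar} the kernel is cut into dyadic pieces in space and frequency, as in \cite{DR}. Each piece is estimated through its absolute value, and the shifts cost a power of a logarithm. We use blocks of $N$ dyadic scales instead. A shift produced by one block is invisible a bounded number of blocks away, so the shifted square function over blocks is bounded with no loss. We then rescale all the blocks, around each point, to a single block, and add them up inside its operator norm by means of random signs. No absolute value falls on the main part of the kernel, so the cancellation within a block survives. For the converse, random sampling shows that the truncated simplex Hilbert transform has near-extremizers which are constant at scale $2^{-N}$. Such functions cannot distinguish a single direction from a cap of that radius.

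\vspace{1mm}
\noindent\textbf{Plan of the Paper:} Section \ref{sec:setup} collects four lemmas. In Section \ref{sec:reduce} we derive all the positive statements from Proposition \ref{prop:key}, whose proof occupies the rest of Section \ref{sec:proof}. Section \ref{sec:sharp} contains the converse part of Theorem \ref{thm:main} and the case $p=1$.

\vspace{1mm}
\noindent\textbf{Notation:} We write $p_0=p'$ and $f=(f_1,\ldots,f_n)$. The constants in $\lesssim$ and $\sim$ depend only on $n$, $d$, and the exponents, and also on $\Theta$ where it appears. For a function $\kappa$ on $\R^D$ and $s\in\R$, we set $\kappa_s=2^{sD}\kappa(2^s\cdot)$. The Fourier transform is $\widehat\kappa(\xi)=\int\kappa(y)e^{-2\pi iy\cdot\xi}\,dy$. The Hardy--Littlewood maximal operator is $\cM$, and $\omega$ is the area of $\Sp^{nd-1}$. A set of integers is $m$-separated if its distinct elements differ by at least $m$.

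\section{Preliminary Material}\label{sec:setup}

We fix radial Schwartz functions $\phi$ on $\R^d$ and $\Phi$ on $\R^{nd}$. Their Fourier transforms take values in $[0,1]$, equal $1$ on the unit ball, and vanish outside the ball of radius $2$. The standard facts on maximal functions and vector-valued singular integrals used below can be found in \cite{Stein}.

\subsection{Operator Norms and the Method of Rotations}

For $\kappa\in L_1(\R^{nd})$ let
\begin{align*}
T[\kappa]f(x)=\int\kappa(y)\prod_{j=1}^nf_j(x-y_j)\,dy,\qquad\Lambda[\kappa](f_0,\ldots,f_n)=\int f_0\,T[\kappa]f ,
\end{align*}
and write $\|\kappa\|_\op=\|T[\kappa]\|$. Translating or modulating $\kappa$ amounts to translating or modulating the $f_j$, so it does not change this norm. Averaging gives, for $\Psi\in L_1$,
\begin{align}
\|\kappa_s\|_\op=\|\kappa\|_\op\leqslant\|\kappa\|_{L_1},\qquad\|\kappa*\Psi\|_\op,\ \|\widehat\Psi\kappa\|_\op\leqslant\|\Psi\|_{L_1}\|\kappa\|_\op .\label{eq:basic}
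\end{align}

The next lemma is well known, compare \cite[Appendix B]{KTZ}. Its proof is Calder\'on's transference argument.

\begin{lem}\label{lem:rot}
If $\Omega$ is odd and $R/r\leqslant2^N$, then $\|T_{\Omega,r,R}\|\lesssim\gamma(N)\|\Omega\|_{L_1}$.
\end{lem}

\begin{proof}
Polar coordinates and oddness give
\begin{align}
T_{\Omega,r,R}=\frac\omega2\int\Omega(\theta)H_{\theta,r,R}\,d\nu(\theta),\label{eq:rot}
\end{align}
so it suffices to show $\|H_{\theta,r,R}\|\leqslant\|H_{r,R}\|$. For $x\in\R^d$ and $L>0$ define functions on $\R^n$ by
\begin{align*}
F_j^x(u)=f_j(x+u_1\theta_1+\cdots+u_n\theta_n)1_{[-L-R,L+R]^n}(u).
\end{align*}
If $u\in[-L,L]^n$, then $H_{r,R}F^x(u)=H_{\theta,r,R}f(x+\sum u_i\theta_i)$. Integrating in $u$ and $x$ and using H\"older's inequality in $x$, we obtain
\begin{align*}
(2L)^n\|H_{\theta,r,R}f\|_{L_p}^p\leqslant\|H_{r,R}\|^p(2L+2R)^n\prod_{j=1}^n\|f_j\|_{L_{p_j}}^p .
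\end{align*}
Now let $L\to\infty$.
\end{proof}

\subsection{Shifted Operators over Separated Scales}

Fix an integer $c$ with $2^c\geqslant4n^2$. Given an integer $m\geqslant1$, we use the low-pass and band-pass operators
\begin{align*}
S_\ell g=\phi_{\ell-m-c}*g,\qquad D_\ell g=\phi_{\ell+m+c}*g-S_\ell g,\qquad\ell\in\Z .
\end{align*}
The norm of the shifted square function of C.~Muscalu \cite{Mus} grows like a power of the logarithm of the shift, and the sharp power is found in \cite{DPS}. This growth disappears when the scales are separated by that logarithm. For Haar expansions the observation goes back to T.~Figiel \cite{Fig}. We need a version for the wide bands $D_\ell$.

\begin{lem}\label{lem:shift}
Let $1<q<\infty$, let $B\subset\Z$ be $m$-separated, and let $u\in[-2^{m+2},2^{m+2}]^d$. Then
\begin{align*}
\Big\|\Big(\sum_{\ell\in B}|D_\ell g(\cdot+2^{-\ell}u)|^2\Big)^{1/2}\Big\|_{L_q}\leqslant C\|g\|_{L_q},
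\end{align*}
where $C$ is independent of $m$, $B$, and $u$.
\end{lem}

\begin{proof}
We are estimating convolution with the $\ell_2$-valued kernel whose entries are
\[
w^\ell(x)=(\phi_{\ell+m+c}-\phi_{\ell-m-c})(x+2^{-\ell}u).
\]
Their Fourier transforms are bounded by $1$ and supported where $2^{\ell-m-c}\leqslant|\xi|\leqslant2^{\ell+m+c+1}$. For $\ell\in B$ these annuli have bounded overlap, which gives the case $q=2$.

Next, we have $\|w^\ell\|_{L_1}\lesssim1$, $\|\nabla w^\ell\|_{L_1}\lesssim2^{m+\ell}$, and $\int|x||w^\ell(x)|\,dx\lesssim2^{m-\ell}$. If $|z|=2^{-s}$, it follows that
\begin{align*}
\int_{|x|>2|z|}|w^\ell(x-z)-w^\ell(x)|\,dx\lesssim\min\{1,\,2^{m+\ell-s},\,2^{m-\ell+s}\}.
\end{align*}
The sum of the right hand side over an $m$-separated set is $O(1)$. H\"ormander's condition therefore holds uniformly, and the vector-valued Calder\'on--Zygmund theorem applies.
\end{proof}

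\subsection{A Trick with Random Signs}

The following is a multilinear form of the Marcinkiewicz--Zygmund extension theorem.

\begin{lem}\label{lem:signs}
Let $A\subset\{0,\ldots,n\}$ have at least two elements, let $B$ be finite, and let $|a_\ell|\leqslant1$ for $\ell\in B$. Suppose that $g_{j,\ell}=g_j$ does not depend on $\ell$ when $j\notin A$. Then
\begin{align*}
\Big|\sum_{\ell\in B}a_\ell\Lambda[\kappa](g_{0,\ell},\ldots,g_{n,\ell})\Big|\lesssim\|\kappa\|_\op\prod_{j\in A}\Big\|\Big(\sum_\ell|g_{j,\ell}|^2\Big)^{1/2}\Big\|_{L_{p_j}}\prod_{j\notin A}\|g_j\|_{L_{p_j}} .
\end{align*}
\end{lem}

\begin{proof}
Absorb $a_\ell$ into one of the sequences. Independently for each $\ell$, choose signs $(\varepsilon_{j,\ell})_{j\in A}$ uniformly subject to $\prod_{j\in A}\varepsilon_{j,\ell}=1$. The product over a nonempty proper subset of $A$ has mean zero. Hence $\E\prod_{j\in A}\varepsilon_{j,\ell_j}$ is $1$ if all the $\ell_j$ agree and $0$ otherwise.

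Put $G_j=\sum_\ell\varepsilon_{j,\ell}g_{j,\ell}$ for $j\in A$ and $G_j=g_j$ for $j\notin A$. The sum in the lemma equals $\E\Lambda[\kappa](G_0,\ldots,G_n)$. By H\"older's inequality its modulus is at most $\|\kappa\|_\op\prod_j(\E\|G_j\|_{L_{p_j}}^{p_j})^{1/p_j}$. For fixed $j\in A$ the signs $\varepsilon_{j,\ell}$ are independent and uniform, so Khintchine's inequality finishes the proof.
\end{proof}

\subsection{Decay at a Single Scale}

Write $K(y)=\Omega(y/|y|)|y|^{-nd}$ and $k=K1_{\{1/2<|y|\leqslant1\}}$. The decay of the high frequency part of $k$ is known, see \cite{Cen,GHHP}. We need it only at one scale, where the proof is short.

\begin{lem}\label{lem:decay}
There is a $\delta\in(0,1]$, depending only on $n$ and the exponents, such that
\begin{align*}
\|k-k*\Phi_s\|_\op\lesssim2^{-\delta s}\|\Omega\|_{L_\infty},\qquad s\geqslant0 .
\end{align*}
\end{lem}

\begin{proof}
Let $\|\Omega\|_{L_\infty}=1$. Since $|\int_{1/2}^1e^{-2\pi it\theta\cdot\xi}\,dt/t|\lesssim|\theta\cdot\xi|^{-1/2}$, we have $|\widehat k(\xi)|\lesssim|\xi|^{-1/2}$. The function $\kappa=(k-k*\Phi_s)\widehat\Phi(\cdot/2)$ differs from $k-k*\Phi_s$ by $O(2^{-s})$ in $L_1$. It is supported in $\{|y|\leqslant4\}$, and it satisfies $\|\kappa\|_{L_2}\lesssim1$ and $\|\widehat\kappa\|_{L_\infty}\lesssim2^{-s/2}$.

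With $\xi_0=-\xi_1-\cdots-\xi_n$, Fourier inversion gives
\begin{align}
\Lambda[\kappa](f_0,\ldots,f_n)=\int_{\R^{nd}}\widehat\kappa(\xi)\prod_{j=0}^n\widehat f_j(\xi_j)\,d\xi .\label{eq:fourier}
\end{align}
Take $q=2n/(n+1)$. Young's convolution inequality, applied to the functions $|\widehat f_j|^q\in L_{(n+1)/n}$, bounds the $L_q(\R^{nd})$ norm of the product by $\prod_j\|f_j\|_{L_2}$. Also,
\[
\|\widehat\kappa\|_{L_{q'}}\leqslant\|\widehat\kappa\|_{L_2}^{1-1/n}\|\widehat\kappa\|_{L_\infty}^{1/n}.
\]
Thus $|\Lambda[\kappa](f_0,\ldots,f_n)|\lesssim2^{-s/(2n)}\prod_j\|f_j\|_{L_2}$.

Because $\kappa$ has bounded support, we may apply this on cubes of bounded size and sum by H\"older's inequality. This gives the same bound with all norms taken in $L_{n+1}$. The point $(1/p_0,\ldots,1/p_n)$ is a convex combination of $(\frac1{n+1},\ldots,\frac1{n+1})$, with positive weight, and another H\"older tuple. At that tuple the norm is at most $\|\kappa\|_{L_1}\lesssim1$. Multilinear complex interpolation completes the proof.
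\end{proof}

\section{Proof of the Positive Result}\label{sec:proof}

\subsection{Reducing the Proof to One Estimate}\label{sec:reduce}

The estimate we need says that widely separated dilates of a multiplier cost no more than one of them. It is in the spirit of the linear theorems of A.~Carbery \cite{Car} and A.~Seeger \cite{See}, which pass from single-scale multiplier norms to global ones. Here it is essential that neither the exponents nor the size of the norm change.

\begin{prop}\label{prop:key}
Let $m\geqslant1$ be an integer, let $\kappa\in L_1(\R^{nd})$ have Fourier transform supported in $\{2^{-m}\leqslant|\xi|\leqslant2^m\}$, and put
\begin{align*}
E_m(\kappa)=\|\kappa\|_\op+\int_{|y|\geqslant2^m}|\kappa(y)||y|^{2nd}\,dy .
\end{align*}
For every finite $m$-separated set $B\subset\Z$ and all Schwartz functions $f_j$,
\begin{align*}
\Big\|\sup_b\Big|\sum_{\ell\in B,\,\ell\leqslant b}T[\kappa_\ell]f\Big|\Big\|_{L_p}\lesssim E_m(\kappa)\prod_{j=1}^n\|f_j\|_{L_{p_j}} .
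\end{align*}
\end{prop}

We assume this for the moment and derive the theorems.

\begin{proof}[Proof of Theorem \ref{thm:scales}]
We may take the $f_j$ to be Schwartz functions with $\|f_j\|_{L_{p_j}}=1$. The kernel of one block is $\mu=K1_{\{2^{-N}<|y|\leqslant1\}}=\sum_{\ell=0}^{N-1}k_\ell$. It satisfies $\|\mu\|_\op\leqslant\Gamma$ and $\|\mu\|_{L_1}\lesssim N$. Since $\mu$ has integral zero and $\int|y||\mu(y)|\,dy\lesssim1$,
\begin{align}
\|\mu*\Phi_s\|_{L_1}\lesssim2^s .\label{eq:low}
\end{align}
Consequently $\mu=\sum_{i\in\Z}\kappa^i$ in $L_1$, where $\kappa^i=\mu*(\Phi_{(i+1)N}-\Phi_{iN})$. We claim that
\begin{align}
E_{m_i}(\kappa^i)\lesssim2^{-\delta|i|}\Gamma,\qquad m_i=2(|i|+1)N .\label{eq:pieces}
\end{align}

Consider first the operator norm. For $i\leqslant-1$, \eqref{eq:low} gives $\|\kappa^i\|_\op\lesssim2^{(i+1)N}\leqslant2^{i+1}$. For $i\geqslant1+1/\delta$, Lemma \ref{lem:decay} gives
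\begin{align*}
\|\mu-\mu*\Phi_{iN}\|_\op\leqslant\sum_{\ell=0}^{N-1}\|k-k*\Phi_{iN-\ell}\|_\op\lesssim2^{N(1-\delta(i-1))}\lesssim2^{-\delta i},
\end{align*}
and hence the same bound for $\kappa^i$. For the boundedly many remaining $i$, \eqref{eq:basic} gives $\|\kappa^i\|_\op\lesssim\Gamma$.

For the tail, note that $s\in\{iN,(i+1)N\}$ satisfies $2^{-s}\leqslant2^{m_i/2}$. Therefore
\begin{align*}
\int_{|z|\geqslant2^{m_i-1}}|\Phi_s(z)||z|^{2nd}\,dz\lesssim2^{-m_i(2nd+2)}\int|\Phi_s(z)||z|^{4nd+2}\,dz\lesssim2^{-m_i}.
\end{align*}
As $\mu$ is supported in the unit ball, the tail term of $E_{m_i}(\kappa^i)$ is $O(N2^{-m_i})=O(2^{-|i|})$. This proves \eqref{eq:pieces}.

The Fourier transform of $\kappa^i$ is supported where $2^{iN}\leqslant|\xi|\leqslant2^{(i+1)N+1}$, so Proposition \ref{prop:key} applies with $m=m_i$. The set $N\Z$ is a union of $2(|i|+1)$ sets which are $m_i$-separated. Since $\mu_\ell=K1_{\{2^{-\ell-N}<|y|\leqslant2^{-\ell}\}}$, summing over $i$ and exhausting $N\Z$ by finite sets yields
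\begin{align}
\Big\|\sup_{r<R,\ r,R\in2^{s+N\Z}}|T_{\Omega,r,R}f|\Big\|_{L_p}\lesssim\sum_{i\in\Z}(|i|+1)2^{-\delta|i|}\Gamma\lesssim\Gamma\label{eq:lac}
\end{align}
for $s=0$. Dilation gives it for every real $s$.

An arbitrary truncation is the sum of at most one of those in \eqref{eq:lac} and a dilate of $T[\mu1_{\{|y|>t\}}]$ with $2^{-N}\leqslant t\leqslant1$. The kernel $\mu1_{\{|y|>t\}}$ differs from $\mu(1-\widehat\Phi(\cdot/t))$ by $O(1)$ in $L_1$, so its operator norm is $O(\Gamma)$ by \eqref{eq:basic}. This proves the first assertion.

For the second, let $J\geqslant1$ be an integer. We have $T_\Omega^*f\leqslant2\sup_r|T_{\Omega,r,\infty}f|$. The set $2^{(N/J)\Z}$ is a union of $J$ sets of the form $2^{s+N\Z}$. By \eqref{eq:lac}, the supremum over $r$ in this set has $L_p$ norm $O(J\Gamma)$. If $r<r'\leqslant2^{N/J}r$, then H\"older's inequality on each dyadic interval of radii gives
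\begin{align*}
|T_{\Omega,r,r'}f(x)|\lesssim\Big(1+\frac NJ\Big)\int|\Omega(\theta)|\prod_{j=1}^n\Big(\sup_{t>0}\frac1t\int_0^t|f_j(x-\tau\theta_j)|^{p_j/p}\,d\tau\Big)^{p/p_j}d\nu(\theta).
\end{align*}
The directional maximal operators are uniformly bounded on $L_p$, as $p>1$, so the integral has $L_p$ norm $O(1)$. Hence $\|T_\Omega^*\|\lesssim J\Gamma+N/J$. Choose $J=\lceil\sqrt{N/\Gamma}\,\rceil$ and recall that $\Gamma\lesssim N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app} and of the positive part of Theorem \ref{thm:main}]
For odd $\Omega$, Lemma \ref{lem:rot} shows that $\Gamma\lesssim\gamma(N)$ in Theorem \ref{thm:scales}. Fatou's lemma gives the first inequality of \eqref{eq:main}, and so $Q(N)\lesssim\gamma(\lceil N\rceil)\lesssim\gamma(N)$.

A general odd $\Omega$ is the sum of the odd functions $\Omega^0=\Omega1_{\{|\Omega|\leqslant1\}}$ and $\Omega^i=\Omega1_{\{2^{i-1}<|\Omega|\leqslant2^i\}}$, $i\geqslant1$. Put $a_i=\|\Omega^i\|_{L_1}+2^{-i}$. Then $\Omega^i/a_i$ satisfies the hypotheses of Theorem \ref{thm:scales} with $N=2i+1$, and therefore
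\begin{align*}
\|T_{\Omega,r,R}\|\lesssim\sum_{i\geqslant0}a_i\gamma(2i+1),\qquad\|T_\Omega^*\|\lesssim\sum_{i\geqslant0}a_i\sqrt{(2i+1)\gamma(2i+1)} .
\end{align*}
The terms $2^{-i}$ contribute $O(1)$. Wherever $\Omega^i\neq0$ we have $2i+1\lesssim\log(e+|\Omega|)$, so monotonicity and subadditivity of $\gamma$ give \eqref{eq:main}. Inserting \eqref{eq:DKT} and normalizing $\Omega$ gives both estimates of Theorem \ref{thm:app}. Almost everywhere convergence follows from the maximal estimate and the convergence for Schwartz functions.
\end{proof}

\subsection{The Frequency Decomposition}

We turn to Proposition \ref{prop:key}. Splitting $B$ into $2c+3$ subsets, we may assume that it is $(2m+2c+1)$-separated. Let $f_0$ be another Schwartz function, and normalize $\|f_j\|_{L_{p_j}}=1$ for $0\leqslant j\leqslant n$.

For $A\subset\{0,\ldots,n\}$, consider functions of the form
\begin{align}
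h_{j,\ell}=D_\ell f_j\quad(j\in A),\qquad h_{j,\ell}=S_\ell f_{j,\ell}\ \text{ with }\ |f_{j,\ell}|\leqslant|f_j|\quad(j\notin A).\label{eq:h}
\end{align}
We will prove that, for every such choice,
\begin{align}
\Big|\sum_{\ell\in B}\Lambda[\kappa_\ell](h_{0,\ell},\ldots,h_{n,\ell})\Big|\lesssim E_m(\kappa).\label{eq:core}
\end{align}

Let us first see why this suffices. Write $v_\ell=T[\kappa_\ell]f$. On the support of $\widehat{\kappa_\ell}$, each of $\xi_0,\ldots,\xi_n$ has length at most $2^{\ell+m+c}$. By \eqref{eq:fourier} we may thus replace every $f_j$ by $S_\ell f_j+D_\ell f_j$ in $\Lambda[\kappa_\ell](f_0,\ldots,f_n)$. Expanding, and using \eqref{eq:core} and duality, we get the first of the two bounds
\begin{align}
\Big\|\sum_{\ell\in B}v_\ell\Big\|_{L_p}\lesssim E_m(\kappa),\qquad\Big\|\sum_{\ell\in B}|S_\ell v_\ell|\Big\|_{L_p}\lesssim E_m(\kappa).\label{eq:two}
\end{align}
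For the second, write $\int f_0|S_\ell v_\ell|=\int v_\ell\,S_\ell f_{0,\ell}$ with $|f_{0,\ell}|\leqslant|f_0|$, and expand only $f_1,\ldots,f_n$. This leads to \eqref{eq:core} with $0\notin A$.

Now fix $b\in B$ and let $P$ denote convolution with $\phi_{b+m+c}$. For $\ell\leqslant b$ we have $Pv_\ell=v_\ell$. For $\ell\in B$ with $\ell>b$, the separation gives $P=PS_\ell$. Hence
\begin{align*}
\Big|\sum_{\ell\in B,\,\ell\leqslant b}v_\ell\Big|=\Big|P\sum_{\ell\in B}v_\ell-P\sum_{\ell\in B,\,\ell>b}S_\ell v_\ell\Big|\lesssim\cM\Big(\sum_{\ell\in B}v_\ell\Big)+\cM\Big(\sum_{\ell\in B}|S_\ell v_\ell|\Big),
\end{align*}
and the proposition follows from \eqref{eq:two}.

It remains to prove \eqref{eq:core}. If $|A|\leqslant1$, then at least $n$ of the frequencies $\xi_0,\ldots,\xi_n$ in \eqref{eq:fourier} have length at most $2^{\ell-m-c+1}$. Their sum being zero, $|\xi|\leqslant n^{3/2}2^{\ell-m-c+1}<2^{\ell-m}$, and every term vanishes. From now on $|A|\geqslant2$.

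We have no further use for the Fourier support of $\kappa$, so we are free to cut it in space. Write $\kappa=\kappa'+\kappa''$, where $\kappa'=\kappa\,\widehat\Phi(2^{-m}\cdot)$.

\subsection{The Tail of the Kernel}

We have $|\kappa''|\leqslant|\kappa|1_{\{|y|\geqslant2^m\}}$. Recall Peetre's inequality: if $\widehat h$ is supported in $\{|\xi|\leqslant\lambda\}$, then $|h(x-z)|\lesssim(1+\lambda|z|)^d\cM h(x)$. For $|y|\geqslant2^m$ it gives
\begin{align*}
|h_{j,\ell}(x-2^{-\ell}y_j)|\lesssim(1+2^m|y|)^d\cM h_{j,\ell}(x)\lesssim|y|^{2d}\cM h_{j,\ell}(x).
\end{align*}
For $j\notin A$ we also have $|h_{j,\ell}|\lesssim\cM f_j$. Since $|A|\geqslant2$, the contribution of $\kappa''$ to \eqref{eq:core} is at most a constant times
\begin{align*}
E_m(\kappa)\int_{\R^d}\prod_{j\in A}\Big(\sum_{\ell\in B}(\cM D_\ell f_j)^2\Big)^{1/2}\prod_{j\notin A}\cM\cM f_j\,dx .
\end{align*}
The integral is $O(1)$ by H\"older's inequality, the Fefferman--Stein inequality, and Lemma \ref{lem:shift} with $u=0$.

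\subsection{Bringing All the Scales Together}

Let $\rho=2^{m+1}$. The kernel $\kappa'$ is supported in $\{|y|\leqslant\rho\}$, and $\|\kappa'\|_\op\lesssim\|\kappa\|_\op$ by \eqref{eq:basic}. Put $U_0=[-\rho,\rho]^d$ and $U_j=[-2\rho,2\rho]^d$ for $j\geqslant1$. For $x\in\R^d$ define
\begin{align*}
g_{j,\ell}^x(u)=1_{U_j}(u)\,h_{j,\ell}(x+2^{-\ell}u).
\end{align*}
In the formula
\begin{align*}
\Lambda[\kappa'_\ell](h_{0,\ell},\ldots,h_{n,\ell})=\iint\kappa'(y)\,h_{0,\ell}(x)\prod_{j=1}^nh_{j,\ell}(x-2^{-\ell}y_j)\,dy\,dx
\end{align*}
we replace $x$ by $x+2^{-\ell}u$ and average over $u\in U_0$. Since $u-y_j\in U_j$ on the support of $\kappa'$, we obtain
\begin{align}
\sum_{\ell\in B}\Lambda[\kappa'_\ell](h_{0,\ell},\ldots,h_{n,\ell})=\frac1{|U_0|}\int_{\R^d}\sum_{\ell\in B}\Lambda[\kappa'](g_{0,\ell}^x,\ldots,g_{n,\ell}^x)\,dx .\label{eq:rescale}
\end{align}
Every term on the right involves the same form $\Lambda[\kappa']$.

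To use Lemma \ref{lem:signs}, we must remove the dependence on $\ell$ from the functions with $j\notin A$. By \eqref{eq:h}, for such $j$ and every multiindex $\alpha$,
\begin{align*}
\big|\partial_u^\alpha\big[h_{j,\ell}(x+2^{-\ell}u)\big]\big|\leqslant C_\alpha\rho^{-|\alpha|}\cM f_j(x),\qquad u\in[-3\rho,3\rho]^d .
\end{align*}
Multiply by a smooth cutoff at scale $\rho$, equal to $1$ on $[-2\rho,2\rho]^d$ and supported in $(-3\rho,3\rho)^d$, and expand in a Fourier series. This gives
\begin{align*}
g_{j,\ell}^x(u)=\sum_{\zeta\in\Z^d}a_{j,\ell,\zeta}(x)\,1_{U_j}(u)e^{2\pi i\zeta\cdot u/(6\rho)},\qquad|a_{j,\ell,\zeta}(x)|\lesssim\frac{\cM f_j(x)}{(1+|\zeta|)^{d+1}} .
\end{align*}
Only the scalar coefficients depend on $\ell$.

Fix $x$, apply Lemma \ref{lem:signs} for each choice of $(\zeta_j)_{j\notin A}$, and sum over these choices. Because $\prod_{j=0}^n|U_j|^{1/p_j}\sim|U_0|$, the modulus of \eqref{eq:rescale} is at most a constant times
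\begin{align}
\|\kappa\|_\op\int_{\R^d}\prod_{j\in A}V_j(x)\prod_{j\notin A}\cM f_j(x)\,dx,\label{eq:last}
\end{align}
where
\begin{align*}
V_j(x)^{p_j}=\frac1{|U_j|}\int_{U_j}\Big(\sum_{\ell\in B}|D_\ell f_j(x+2^{-\ell}u)|^2\Big)^{p_j/2}du .
\end{align*}
Integrating first in $x$, we see that $\|V_j\|_{L_{p_j}}^{p_j}$ is an average of $p_j$-th powers of norms of shifted square functions. Lemma \ref{lem:shift} therefore gives $\|V_j\|_{L_{p_j}}\lesssim1$. By H\"older's inequality, \eqref{eq:last} is $O(\|\kappa\|_\op)$. This proves \eqref{eq:core}, and with it Proposition \ref{prop:key}. \qed

\section{Proof of Sharpness}\label{sec:sharp}

Throughout this section $d\geqslant n$. We allow $p=1$, that is, $p_0=\infty$, while $p_1,\ldots,p_n$ remain finite.

\subsection{Recovering the Truncations}

We first note that every odd $\Omega\in L_1$ satisfies
\begin{align}
\|T_{\Omega,r,R}\|\lesssim\|T_\Omega\|+\|\Omega\|_{L_1},\qquad 0<r<R<\infty.\label{eq:trunc}
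\end{align}
Indeed, for Schwartz functions, $\int f_0\,T_\Omega f$ is the value of the tempered distribution $\mathrm{pv}\,K$ on the Schwartz function $W(y)=\int f_0(x)\prod_{j\geqslant1}f_j(x-y_j)\,dx$. Multiplying $W$ by a character only modulates the $f_j$. Averaging over characters, as in \eqref{eq:basic}, shows that the kernel $K\cdot(\widehat\Phi(\cdot/R)-\widehat\Phi(\cdot/r))$ has operator norm $O(\|T_\Omega\|)$. It differs from $K1_{\{r<|y|\leqslant R\}}$ by $O(\|\Omega\|_{L_1})$ in $L_1$, which proves \eqref{eq:trunc}.

\subsection{Passing to Step Functions}

Let $N\geqslant1$, $h=2^{-N}$, and $h\leqslant r<1$. By dilation invariance, an upper bound for $\|H_{r,1}\|$ for all such $r$ is an upper bound for $\gamma(N)-1$. Put $w(t)=t^{-1}1_{\{r<|t|\leqslant1\}}$. The substitution $t=x_0+x_1+\cdots+x_n$ turns $\int F_0\,H_{r,1}(F_1,\ldots,F_n)$ into the symmetric form
\begin{align*}
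\Sigma(G_0,\ldots,G_n)=\int_{\R^{n+1}}w(x_0+\cdots+x_n)\prod_{j=0}^nG_j\big((x_i)_{i\neq j}\big)\,dx .
\end{align*}
Here $G_j$ is $F_j$ composed with a fixed linear map of determinant $\pm1$. Call $G_j$ a \emph{step function} if it has bounded support and is constant on the cubes of the grid of side $h$. Let $\sigma$ be the norm of $\Sigma$ restricted to step functions.

\begin{lem}\label{lem:step}
We have $\|H_{r,1}\|\leqslant\sigma+O(1)$.
\end{lem}

\begin{proof}
Let the $G_j$ be continuous and compactly supported, with $\|G_j\|_{L_{p_j}}=1$. Choose $\tau_0,\ldots,\tau_n$ independently and uniformly from $[0,1)$. Let $\widetilde G_j$ be the step function obtained from $G_j$ by replacing each variable $x_i$ with $h(\lfloor x_i/h\rfloor+\tau_i)$. For finite $p_j$ we have $\E\|\widetilde G_j\|_{L_{p_j}}^{p_j}=1$, and the supremum norm does not increase. By H\"older's inequality, $|\E\Sigma(\widetilde G_0,\ldots,\widetilde G_n)|\leqslant\sigma$.

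The expectation of $\prod_j\widetilde G_j$ at a point $x\in\R^{n+1}$ is the mean of $\prod_jG_j$ over the grid cube containing $x$. Thus $\E\Sigma(\widetilde G_0,\ldots,\widetilde G_n)$ arises from $\Sigma(G_0,\ldots,G_n)$ by replacing the kernel with its mean over each cube. This changes the kernel by at most $w^\sharp(x_0+\cdots+x_n)$, where
\begin{align*}
w^\sharp(t)=\sup_{|t'-t|\leqslant(n+1)h}|w(t')-w(t)| .
\end{align*}
The total variation of $w$ is $O(1/r)$, so $\|w^\sharp\|_{L_1}\lesssim h/r\leqslant1$. By H\"older's inequality at each fixed $t$, the two forms differ by $O(1)$.
\end{proof}

\subsection{The Extremal Kernel}

Let $G_j$ be step functions with $\|G_j\|_{L_{p_j}}=1$, and let $F_j$ be the corresponding functions on $\R^n$. Define $f_j=F_j\otimes1_{[0,1]^{d-n}}$ on $\R^d$. Translating a step function by $se_i$, $|s|\leqslant h$, changes it only on a proportion $|s|/h$ of each cube, where it takes the value from a neighboring cube. It follows that
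\begin{align}
\|f_j(\cdot-z)-f_j\|_{L_{p_j}}\lesssim(|z|/h)^{1/p_j},\qquad z\in\R^d,\quad1\leqslant j\leqslant n .\label{eq:modulus}
\end{align}

Let $\mathcal C\subset\Sp^{nd-1}$ be the cap of radius $h$ centered at $n^{-1/2}(e_1,\ldots,e_n)$, and take
\begin{align*}
\Omega=\frac{1_{\mathcal C}-1_{-\mathcal C}}{2\nu(\mathcal C)} .
\end{align*}
This function is odd, $\|\Omega\|_{L_1}=1$, and $\|\Omega\|_{L_\infty}\leqslant2^{C_1N}$ for some $C_1=C_1(n,d)\geqslant1$. By \eqref{eq:rot},
\begin{align*}
\int f_0\,T_{\Omega,\sqrt nr,\sqrt n}f=\frac\omega{2\nu(\mathcal C)}\int_{\mathcal C}\int_{r<|t|\leqslant1}\int_{\R^d}f_0(x)\prod_{j=1}^nf_j(x-t\sqrt n\,\theta_j)\,dx\,\frac{dt}t\,d\nu(\theta).
\end{align*}
For $\theta\in\mathcal C$ we have $|\sqrt n\,\theta_j-e_j|\leqslant\sqrt n\,h$. By \eqref{eq:modulus}, replacing each $\sqrt n\,\theta_j$ with $e_j$ changes the innermost integral by $O(\sum_{j\geqslant1}|t|^{1/p_j})$. This is integrable against $dt/|t|$ on $[-1,1]$, so the right hand side equals $\frac\omega2\Sigma(G_0,\ldots,G_n)+O(1)$.

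By \eqref{eq:trunc} we conclude that $\sigma\lesssim1+Q(C_1N)$. Since $Q\geqslant Q(1)>0$, Lemma \ref{lem:step} gives $\gamma(N)\lesssim Q(C_1N)$. For $N\geqslant C_1$, subadditivity now yields $\gamma(N)\lesssim\gamma(N/C_1)\lesssim Q(N)$. For $1\leqslant N\leqslant C_1$ the same bound is trivial. Thus
\begin{align}
\gamma(N)\lesssim Q(N),\qquad N\geqslant1 .\label{eq:converse}
\end{align}

It remains to treat the Orlicz spaces. Under \eqref{eq:exp}, the sufficiency of $\Theta(t)\gtrsim t\gamma(\log t)$ follows from \eqref{eq:main}, applied to a multiple of $\Omega$. Suppose, conversely, that $T_\Omega$ is bounded for every odd $\Omega\in L_\Theta$. For fixed Schwartz functions, $\Omega\mapsto\int f_0\,T_\Omega f$ is a continuous linear functional on the odd part of $L_1$, and hence on that of $L_\Theta$. The uniform boundedness principle gives $\|T_\Omega\|\lesssim\|\Omega\|_{L_\Theta}$.

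If $\|\Omega\|_{L_1}\leqslant1$ and $\|\Omega\|_{L_\infty}\leqslant2^N$, then convexity of $\Theta$ bounds the Luxemburg norm by
\begin{align*}
\|\Omega\|_{L_\Theta}\leqslant1+\int\Theta(|\Omega|)\,d\nu\leqslant1+2^{-N}\Theta(2^N).
\end{align*}
The quotient $\Theta(t)/t$ is bounded away from zero for large $t$. Hence \eqref{eq:converse} gives $\gamma(N)\lesssim2^{-N}\Theta(2^N)$ for large $N$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{The Edge Case $p=1$}\label{sec:endpoint}

When $p=1$, the usual example shows that there is no cancellation between the scales. Take $r=2^{-N}$ and
\begin{align*}
G_0=\operatorname{sgn}(x_1+\cdots+x_n),\qquad G_j=1_{[0,r/2]}(x_0)\prod_{i\neq0,j}1_{[-1,1]}(x_i),\quad1\leqslant j\leqslant n .
\end{align*}
The product of the norms is comparable to $r$. On the support of the integrand, $x_0+\cdots+x_n$ has the same sign as $x_1+\cdots+x_n$, so
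\begin{align*}
\Sigma(G_0,\ldots,G_n)=\int_{[0,r/2]\times[-1,1]^n}|w(x_0+\cdots+x_n)|\,dx\gtrsim rN .
\end{align*}
Therefore $\gamma(N)\sim N$. The necessity argument above now forces $\Theta(t)\gtrsim t\log t$ for large $t$. Since $L\log L$ is sufficient at $p=1$ by \cite[Theorem 1.1]{Cen}, this proves Remark \ref{rem:endpoint}.

\begin{thebibliography}{99}

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. 78 (1956), 289--309.

\bibitem{Car} A. Carbery, \emph{Variants of the Calder\'on--Zygmund theory for $L^p$-spaces}, Rev. Mat. Iberoam. 2 (1986).

\bibitem{Cen} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, arXiv:2612.01785.

\bibitem{DX} B. Dan and Q. Xue, \emph{Endpoint criteria for one-dimensional bilinear rough singular integrals}, arXiv:2607.17207.

\bibitem{DGHST} G. Diestel, L. Grafakos, P. Honz\'ik, Z. Si, and E. Terwilleger, \emph{Method of rotations for bilinear singular integrals}, Commun. Math. Anal., Conf. 3 (2011).

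\bibitem{DPS} G. Dosidis, B. Park, and L. Slav\'ikov\'a, \emph{Boundedness criteria for bilinear Fourier multipliers via shifted square function estimates}, Trans. Amer. Math. Soc. (2026).

\bibitem{DS} G. Dosidis and L. Slav\'ikov\'a, \emph{Multilinear singular integrals with homogeneous kernels near $L^1$}, Math. Ann. (2024), arXiv:2212.00487.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{DKT} P. Durcik, V. Kova\v c, and C. Thiele, \emph{Power-type cancellation for the simplex Hilbert transform}, J. Anal. Math. 139 (2019), 67--82.

\bibitem{Fig} T. Figiel, \emph{On equivalence of some bases to the Haar system in spaces of vector-valued functions}, Bull. Polish Acad. Sci. Math. 36 (1988).

\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. 326 (2018), 54--78.

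\bibitem{GHHP} L. Grafakos, D. He, P. Honz\'ik, and B. Park, \emph{Multilinear rough singular integral operators}, J. Lond. Math. Soc. (2024), arXiv:2207.00764.

\bibitem{Haar} A. Haar, \emph{The interplay of shifted square and maximal function estimates in the context of multilinear Fourier multipliers}, arXiv preprint, December 2025.

\bibitem{KTZ} V. Kova\v c, C. Thiele, and P. Zorin-Kranich, \emph{Dyadic triangular Hilbert transform of two general functions and one not too general function}, Forum Math. Sigma 3 (2015), e25.

\bibitem{LLWW} W. Li, B. Liu, H. Wang, and S. Wu, \emph{The triangular Hilbert transform: the full H\"older range and maximal truncations}, arXiv:2612.22040.

\bibitem{Mus} C. Muscalu, \emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited I}, Rev. Mat. Iberoam. 30 (2014).

\bibitem{OAI1} OpenAI, \emph{The maximal triangular Hilbert transform at the symmetric point}, preprint, 2026, github.com/openai/math.

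\bibitem{OAI2} OpenAI, \emph{An $L^3$ bound for the trilinear Hilbert transform}, preprint, 2026, github.com/openai/math.

\bibitem{See} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. 308 (1988), 259--272.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tao} T. Tao, \emph{Cancellation for the multilinear Hilbert transform}, Collect. Math. 67 (2016), 191--206.

\bibitem{ZK} P. Zorin-Kranich, \emph{Cancellation for the simplex Hilbert transform}, Math. Res. Lett. 24 (2017), 581--592.

\end{thebibliography}

\end{document}
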